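\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{The Entanglement Length of Gibbs States\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two regions $A$ and $B$ of a quantum spin lattice in thermal equilibrium, all other spins being traced out. In one dimension, a gap whose width does not depend on the sizes of the regions makes them exactly separable. We settle whether such a sudden death of entanglement occurs in higher dimensions at low temperature. For every finite-range interaction, in every dimension and at every positive temperature, we prove that $A$ and $B$ are separable once their distance exceeds a constant times $|A|+|B|/\ln(1+|B|)$. No decay of correlations is assumed. The dependence on the larger region is optimal: in two dimensions, at a fixed temperature, one qubit can be entangled with $O(d\ln d)$ qubits at distance $d$. We also construct a translation-invariant interaction for which two half-planes are entangled at every distance, and for which local measurements herald an almost perfect Bell pair.
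\end{abstract}

\section{Introduction and outline of main results}

We consider a lattice of quantum spins with finite-range interactions, in equilibrium at temperature $1/\beta>0$. Two parties hold disjoint regions $A$ and $B$, and the remaining spins are traced out. The reduced state $\rho_{AB}$ is {\it separable} if it is a convex combination of product states, and {\it entangled} otherwise. Correlations between $A$ and $B$ can persist over any distance, as they do in a ferromagnet. We ask over what distance entanglement can persist.

For spin chains, Scalet \cite{Sc} proved that at every temperature there is a finite {\it entanglement length}: if an interval of that length is traced out, the two remaining parts of the chain are separable, however large they are. He named higher-dimensional systems at low temperature as an open problem.

\medskip
Our {\bf main results} are Theorems \ref{thmdeath}, \ref{thmsurvival} and \ref{thmti}, which answer this question. The first shows that entanglement between finite regions always dies at a finite distance, at most of order $|A|+|B|/\ln(1+|B|)$. The second shows that the order $|B|/\ln|B|$ is attained in two dimensions, even when $A$ is a single qubit. The third shows that a size-independent entanglement length fails to exist even for a fixed translation-invariant interaction.

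\medskip
{\bf Earlier work.\ } Above a threshold temperature, Gibbs states are mixtures of product states in any dimension \cite{BLMT}. For chains, the result of \cite{Sc} is complemented by \cite{BCP,PSBM}. In higher dimensions and at arbitrary temperature, the known bounds make entanglement small but not zero. Kuwahara and Saito \cite{KS} treat an entanglement measure based on the partial transpose. Kuwahara \cite{Ku} bounds the entanglement of formation by $\exp(C(|A|+|B|)-cd/\ln d)$, where $d$ is the distance. Bounds on the conditional mutual information \cite{CR,Ya} control the squashed entanglement.

Exact separability of regions of fixed size is known to follow from decay of correlations. This is remarked in \cite{Sc}, and it is proved for translation-invariant gapped ground states in \cite{FJS}. Decay of correlations is not available for general Gibbs states at low temperature. In the other direction, Harley and Koenig \cite{HK} find long-range {\it localizable} entanglement in a two-dimensional Gibbs state. There the spins between $A$ and $B$ are measured, while here they are discarded.

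\medskip
{\bf Death of entanglement.\ } Our starting point is Merkli's analysis of two qubits coupled to thermal reservoirs \cite{M}. There, entanglement dies at a finite time because the limiting thermal state lies inside the separable set with a positive margin, which absorbs the remainder of an approximate description of the dynamics. We use this mechanism with distance in place of time.

Two obstacles appear. First, $\rho_{AB}$ need not approach a product state. We obtain an approximating mixture of products by monitoring the surroundings of $A$ with a measurement that almost preserves the state. The measurement is built from a detailed-balance generator of the type introduced in \cite{CKG,DLL}. Averages along such measurement records appear in \cite{KM,JLL}. Second, the margin is exponentially small in $|B|$, so an error $\e^{-cd}$ would only give separability for $d\gtrsim|B|$. We show that the equilibrium (KMS) condition near $A$ survives {\it any} postselection in $B$ once $d\ln d\gtrsim|B|$. After that, only the margin of $A$ is needed.

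\medskip
{\bf Survival of entanglement.\ } In the examples, $B$ is a detector attached to a wire that ends in $A$. As in \cite{M}, we decompose operators according to the Bohr frequencies of a Liouville operator. We show that a postselection in $B$ acts as a prescribed polynomial of this operator. In the translation-invariant example the polynomial has to single out transitions from one state of one wire. The required splitting of Bohr frequencies is read off from {\it level shift operators}, the main computational tool of \cite{M}.

The detector needs states of very high energy which are much easier to reach by virtual transitions than by thermal excitation. They come from Bouch's observation \cite{Bo} that there are trees of $n$ sites in ${\mathbb Z}^2$ which can be grown in $(cn)^n$ different orders. The outcome resembles the Reeh--Schlieder property and entanglement harvesting in quantum field theory \cite{VW,RRS}, but it occurs with bounded spins and bounded interactions.

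\section{Main results}

\subsection{Model}

Let $\Gamma\subset{\mathbb Z}^D$ be finite, with distances measured in the maximum norm. Each site carries ${\mathbb C}^q$, and $\fA_X$ denotes the operators supported in $X\subset\Gamma$. The Hamiltonian is $H=\sum_Xh_X$, where
\begin{equation}
h_X=h_X^*\in\fA_X,\qquad h_X=0\ \mbox{ if }\ {\rm diam}\,X>R,\qquad \sup_{v}\sum_{X\ni v}\|h_X\|\le J.
\label{class}
\end{equation}
The Gibbs state is $\rho=\e^{-\beta H}/\Tr\,\e^{-\beta H}$, and $\rho_X$ is its reduction to $X$. For a density matrix $\omega$ we write $\omega(x)=\Tr(\omega x)$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Both of our examples come from the following model on ${\mathbb Z}^2$. Each site carries a qubit, with $\hat n=|1\rangle\langle1|$, $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$. It also carries one of eight {\it labels}: {\sf vacant}, {\sf wire}, {\sf end}, {\sf root}, or an arrow pointing to one of the four nearest neighbours. If the arrow at $v$ points to a site labelled by an arrow or by {\sf root}, then that site is the {\it parent} $p(v)$ of $v$, and $v$ is its {\it child}. Let $\chi_v=\prod_u(1-\hat n_u)$, the product running over the children of $v$, and let $v'=v-(1,0)$. With $\eta=1/10$ and $0<g\le1/4$, set
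\begin{equation}
k_v=\begin{cases}
-\eta\,(\sigma_v^+\sigma_{v'}^-+\sigma_v^-\sigma_{v'}^+)&\mbox{if $v$ is {\sf wire}, and $v'$ is {\sf wire} or {\sf end},}\\
g\,(\sigma_v^+\sigma_{v'}^++\sigma_v^-\sigma_{v'}^-)\,\chi_v&\mbox{if $v$ is {\sf root}, and $v'$ is {\sf wire} or {\sf end},}\\
-\eta\,\hat n_{p(v)}(\sigma_v^++\sigma_v^-)\,\chi_v&\mbox{if $v$ has a parent,}\\
0&\mbox{otherwise,}
\end{cases}
\end{equation}
\begin{equation}
H=\sum_{v}\big(\hat n_v+{\bf 1}[\mbox{$v$ is not {\sf vacant}}]\big)+\sum_vk_v.
\label{model}
\end{equation}
The last sum runs over the sites of $\Gamma$ whose four neighbours lie in $\Gamma$.

If the labels are {\it frozen}, that is, prescribed in advance, then \eqref{model} is a Hamiltonian of qubits. If they are {\it dynamical}, that is, if they index an orthonormal basis of an additional factor ${\mathbb C}^8$ at each site, then \eqref{model} is a translation-invariant interaction with $q=16$. In both cases \eqref{class} holds with $R=2$ and $J=4$.

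\subsection{Results}

\subsubsection{Finite disentanglement distance}

\begin{thm}[Entanglement death]
\label{thmdeath}
For all $D,q,R,J$ and $0<\beta<\infty$ there is a constant $K$ with the following property. For every $\Gamma$, every $H$ satisfying \eqref{class} and all nonempty $A,B\subset\Gamma$ with
\begin{equation}
\dist(A,B)\ge K\Big(|A|+\frac{|B|}{\ln(1+|B|)}\Big),
\label{far}
\end{equation}
the state $\rho_{AB}$ is separable.
\end{thm}

\noindent{\bf Discussion.} {\bf (1)} The theorem applies at critical points and when several phases coexist. The shapes of $A$ and $B$ are arbitrary, and $A$ may be taken to be the smaller region.

{\bf (2)} The constant does not depend on $\Gamma$, and the separable set is closed. The theorem therefore holds for all thermodynamic limits of Gibbs states.

\subsubsection{Entanglement at large distance}

\begin{thm}[Entanglement survival]
\label{thmsurvival}
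There are absolute constants $\beta_0$ and $K'$ such that the following holds for every $\beta\ge\beta_0$ and all $d\ge d_0(\beta)$. There are frozen labels, a value of $g$, a single site $A$ and a square $B$ with
$$
\dist(A,B)=d,\qquad |B|\le K'd\ln d,
$$
such that, for all large boxes $\Gamma$, the reduced Gibbs state $\rho_{AB}$ of \eqref{model} has a non-positive partial transpose. In particular it is entangled.
\end{thm}

\noindent{\bf Discussion.} {\bf (1)} Fix $D\ge2$, $q=2$, $R=2$, $J=4$ and $\beta\ge\beta_0$. Let $d_*(m,n)$ be the largest distance at which regions with $|A|\le m$ and $|B|\le n$ can be entangled, over all $\Gamma$ and all Hamiltonians \eqref{class}. The two theorems give, for $1\le m\le n$ and large $n$,
\begin{equation}
c\,\frac n{\ln n}\le d_*(m,n)\le K\Big(m+\frac n{\ln n}\Big).
\end{equation}
Thus $d_*(m,n)$ is of order exactly $n/\ln n$ whenever $m\le n/\ln n$. For larger $m$ the two bounds differ by a factor of order at most $\ln n$, which we have not removed.

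{\bf (2)} The amount of entanglement is very small, as it must be by \cite{CR}. We have not optimized $\beta_0$, and our value is very large.

\subsubsection{A translation-invariant example}

\begin{thm}[Bell pairs at every distance]
\label{thmti}
Consider \eqref{model} with dynamical labels. For all but countably many $g\in(0,1/4]$ the following holds. Given $\beta\ge\beta_0$, $d\ge1$ and $\delta>0$, there are a site $A$, a square $B$ whose left edge lies $d$ columns to the right of $A$, and projections $P_A\in\fA_A$, $P_B\in\fA_B$ with this property. For all large boxes $\Gamma$, in the state
$$
P_AP_B\,\rho\,P_AP_B/\rho(P_AP_B),
$$
the reduction to the qubit at $A$ and one qubit of $B$ is within $\delta$, in trace norm, of the Bell state $(|01\rangle+|10\rangle)/\sqrt2$.
\end{thm}

\noindent{\bf Discussion.} {\bf (1)} By Lemma \ref{margin} below, $\rho(P_AP_B)$ is bounded below uniformly in $\Gamma$. So the conclusion passes to thermodynamic limits. In these, {\it the two half-planes on either side of a vertical strip of any width are entangled}. At high temperature the same model is fully separable \cite{BLMT}.

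{\bf (2)} Long-range order plays no role. The ground state is a gapped product state. The partition function is that of a gas of connected sets $\gamma$ of non-vacant sites, with activities at most $(7\e^{-3\beta/4})^{|\gamma|}$. For large $\beta$ this is the regime of convergent cluster expansions \cite{KP}.

{\bf (3)} The proof gives no upper bound on $|B|$ in this case.

\section{Proof of Theorem \ref{thmdeath}}

In this section we absorb $\beta$ into $H$ and assume $J,R\ge1$. Constants $C,c>0$ depend only on $D,q,R,J$, and never on $K$. We write $m=|A|$, $n=|B|$, $d=\dist(A,B)$ and $x(z)=\e^{\i zH}x\e^{-\i zH}$. Then $x(z)^*=x^*(\bar z)$ and $\rho^sx=x(\i s)\rho^s$.

\subsection{Locality and the thermal margin}

Put $r_0=(R+1)^D$ and $v_0=2Jr_0$. We use the Lieb--Robinson bound in its series form \cite{LR,HaKo}: for $x\in\fA_X$, $y\in\fA_Y$ with $X,Y$ disjoint, and real $t$,
\begin{equation}
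\|[x(t),y]\|\le2\|x\|\|y\|\min\{|X|,|Y|\}\sum_{k\ge\dist(X,Y)/R}\frac{(v_0|t|)^k}{k!}.
\label{LR}
\end{equation}
Let $U$ be the set of sites within distance $d/2$ of $A$. Let $\cE$ be the normalized partial trace over $\Gamma\setminus U$, which is the average of conjugations by unitaries in $\fA_{\Gamma\setminus U}$. With $\mu=1/(2\e v_0R)$, \eqref{LR} gives for $a\in\fA_A$
\begin{equation}
\|a(t)-\cE(a(t))\|\le2m\|a\|\min\{1,\e^{\e v_0|t|-d/2R}\}\le2m\|a\|\,\e^{|t|-\mu d}.
\label{LR2}
\end{equation}
For $a\in\fA_X$, the $k$-fold commutator with $H$ has norm at most $(2J)^k\prod_{j<k}(|X|+jr_0)\|a\|$. Summing the Taylor series gives
\begin{equation}
\|a(z)\|\le2^{|X|}\|a\|\qquad\mbox{for }|\Im z|\le1/(2v_0).
\label{strip}
\end{equation}

To reach larger imaginary times we smooth in time. For $M\ge1$ let
$$
x_M=\int_{\mathbb R}f_M(t)x(t)\,\d t,\qquad f_M(t)=\frac{\sin Mt}{\pi t}\,\e^{-t^2}.
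$$
Then $(x_M)^*=(x^*)_M$, and
\begin{equation}
x_M(z)=\int_{\mathbb R} f_M(t-z)x(t)\,\d t,\qquad|f_M(t-\i s)|\le C\e^{4M-t^2}\quad(|s|\le3).
\label{smooth1}
\end{equation}
Moreover,
\begin{equation}
\|x-x_M\|\le\frac2s\,\e^{-sM}\max_\pm\|x(\pm\i s)\|\qquad(0<s\le1).
\label{smooth2}
\end{equation}
To see this, move the contour in the definition of $x_M$ to ${\mathbb R}-\i s$ and split the sine into exponentials. Then move the term containing $\e^{\i Mt}$ to ${\mathbb R}+\i s$. The residue at $t=0$ contributes $x$, and both remaining integrals carry a factor $\e^{-sM}$.

We measure analyticity and localization together by
$$
|x|_s=\sup_{|\Im z|\le s}\Big\{\|x(z)\|+\e^{\mu d-|\Re z|}\,\|x(z)-\cE(x(z))\|\Big\}.
$$
Since $\|xy-\cE(xy)\|\le2\|xy-\cE(x)\cE(y)\|$, we have
\begin{equation}
|x^*|_s=|x|_s,\qquad|xy|_s\le2|x|_s|y|_s,\qquad|x(z)|_{s-|\Im z|}\le\e^{|\Re z|}|x|_s.
\label{rules}
\end{equation}
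By \eqref{LR2} and \eqref{smooth1},
\begin{equation}
|a_M|_3\le Cm\,\e^{4M}\|a\|\qquad(a\in\fA_A).
\label{tame}
\end{equation}

Let $X\subset\Gamma$ be nonempty and let $u_j$ be the $q^{2|X|}$ matrix units of $\fA_X$. Then $\sum_ju_j^*au_j=\Tr_Xa$ for $a\in\fA_X$, where $\Tr_X$ is the trace on the Hilbert space of $X$. By \eqref{strip} and \eqref{smooth2} there is $M\le C|X|$ such that $w_j:=(u_j)_M$ satisfies $\|w_j-u_j\|\le q^{-2|X|}/6$. Define
\begin{equation}
Y=\sum_jw_j\,w_j^*(\i),\qquad h=\frac1{1+\|Y\|^2},\qquad
\Theta(x)=x+h\sum_jw_j^*xw_j-\frac h2(xY+Y^*x).
\label{theta}
\end{equation}

\begin{lem}
\label{margin}
We have $h\ge\e^{-C|X|}$, and $\Theta(a)\ge\frac h4\Tr_Xa$ for all $0\le a\in\fA_X$. Furthermore $\rho_X\ge h/4$.
\end{lem}

Exponential lower bounds on marginals are known, see e.g.\ \cite{AAKS}. What we need is the operator inequality.

\medskip\noindent{\bf Proof.} The bound on $h$ follows from \eqref{smooth1}. For $a\ge0$ we have $\|a\|\le\Tr_Xa$, and so $\sum_jw_j^*aw_j\ge\frac12\Tr_Xa$. Hence
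$$
\Theta(a)=(1-\tfrac h2Y)^*a(1-\tfrac h2Y)+h\sum_jw_j^*aw_j-\tfrac{h^2}4Y^*aY\ge\tfrac h4\Tr_Xa.
$$
Finally, $\sum_jw_j\rho w_j^*=Y\rho=\rho Y^*$, so $\rho(a)=\rho(\Theta(a))\ge\frac h4\Tr_Xa$.\qed

\subsection{The KMS condition after postselection}

For $F\in\fA_B$ with $\|F\|=1$, set
$$
\xi=F\rho^{1/2}/\sqrt{\rho(F^*F)},\qquad\omega=\xi\xi^*.
$$
Thus $\|\xi\|_2=1$, and $\omega$ is the state after a postselection in $B$.

\begin{lem}
\label{kms}
Assume \eqref{far} with $K$ large. Then, with $\varepsilon=C\e^{-\mu d/10}\le1$, we have for all such $F$ and all operators $x$
$$
\|x(\i/2)\,\xi-\xi x\|_2\le\varepsilon|x|_1,\qquad\|x-\cE(x)\|\le\varepsilon|x|_0.
$$
\end{lem}

\noindent{\bf Proof.} The second bound follows from the definition of $|x|_0$. For the first, assume $|x|_1=1$, and let $y=\cE(x)$ and $M=\mu d/5$. For $z\in\{0,\i/2\}$, we use \eqref{smooth2} with $s=1/2$ and \eqref{smooth1} to get
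$$
\|x(z)-y_M(z)\|\le\|x(z)-x_M(z)\|+\|(x-y)_M(z)\|\le4\e^{-M/2}+C\e^{4M-\mu d}\le C\e^{-\mu d/10}.
$$
Since $\xi$ is normalized, it remains to treat $y_M$ in place of $x$. We have the identity
\begin{equation}
y_M(\i/2)\xi-\xi y_M=[y_M(\i/2),F]\,\rho^{1/2}/\sqrt{\rho(F^*F)},
\label{comm}
\end{equation}
and $\rho(F^*F)\ge\e^{-Cn}$ by Lemma \ref{margin}.

The supports of $y$ and $F$ are at distance at least $d/2$. For $|t|\le d^{2/3}$ and large $d$, \eqref{LR} and $k!\ge(k/\e)^k$ give $\|[y(t),F]\|\le Cn\,\e^{-cd\ln d}$. The range $|t|>d^{2/3}$ contributes at most $C\exp(4M-d^{4/3})$ to the integral \eqref{smooth1}. So the Hilbert--Schmidt norm of \eqref{comm} is at most $\exp(Cn+d-cd\ln d)$.

Since $\ln(1+n)\le\sqrt n$, condition \eqref{far} implies $d\ge K\sqrt n\ge\sqrt{1+n}$, and then $d\ln d\ge Kn/2$. Also $\ln d\ge\ln K$. For large $K$ the last bound is therefore at most $\e^{-d}$.\qed

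\subsection{Repeated measurements}

\begin{prop}
\label{monitor}
In the setting of Lemma \ref{kms}, let $\kappa\ge2$. Let $x_\alpha$ be at most $\kappa$ self-adjoint operators with $|x_\alpha|_2\le\kappa$, and let $b_\alpha\in\fA_B$ with $\|b_\alpha\|\le1$. Then there is a random pair of states $(\varphi,\tau)$ on $\fA_\Gamma$ such that, for all $\alpha$,
$$
\big|\omega(x_\alpha b_\alpha)-{\mathbb E}[\varphi(x_\alpha)\tau(b_\alpha)]\big|\le\kappa^C\varepsilon^{1/3}.
$$
\end{prop}

\noindent{\bf Proof.} {\it An almost stationary generator.} For self-adjoint $x$ let
$$
L=L[x]=\int_{\mathbb R}\frac{x(t+\i/4)}{\cosh2\pi t}\,\d t.
$$
The Fourier transform of $1/\cosh2\pi t$ is $1/(2\cosh(\nu/4))$, so $L+L^*=x$. Also $L^*(\i/2)=L$ and $|L|_{s-1/4}\le C|x|_s$. By Lemma \ref{kms},
\begin{equation}
\|L\xi-\xi L^*\|_2\le C\varepsilon|x|_{5/4}.
\label{intertwine}
\end{equation}
Put
$$
V_{\alpha,\pm}=1\pm L[x_\alpha],\qquad S=\sum_{\alpha,\pm}V_{\alpha,\pm}^*V_{\alpha,\pm},\qquad G=L[S].
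$$
By \eqref{rules}, $|S|_{7/4}\le\kappa^C$. It follows from \eqref{intertwine} that both $\sum V_{\alpha,\pm}\omega V_{\alpha,\pm}^*$ and $G\omega+\omega G^*$ are within $\kappa^C\varepsilon$ of $\xi S\xi^*$ in trace norm.

We now localize these operators in $U$. Let
$$
\tilde V_{\alpha,\pm}=\cE(V_{\alpha,\pm}),\quad\tilde S=\sum_{\alpha,\pm}\tilde V_{\alpha,\pm}^*\tilde V_{\alpha,\pm},\quad\tilde H=\frac{\cE(G-G^*)}{2\i},\quad\tilde G=\frac{\tilde S}2+\i\tilde H,\quad\tilde x_\alpha=\cE(x_\alpha).
$$
Then $\tilde V_{\alpha,\pm}$, $\tilde G$ and $\tilde x_\alpha$ are within $\kappa^C\varepsilon$ of $V_{\alpha,\pm}$, $G$ and $x_\alpha$. So the generator ${\cal G}(\phi)=\sum\tilde V_{\alpha,\pm}\phi\tilde V_{\alpha,\pm}^*-\tilde G\phi-\phi\tilde G^*$ satisfies
\begin{equation}
\|{\cal G}(\omega)\|_1\le\kappa^C\varepsilon.
\label{drift}
\end{equation}
We also have the exact relation
\begin{equation}
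\tilde V_{\alpha,+}^*\tilde V_{\alpha,+}-\tilde V_{\alpha,-}^*\tilde V_{\alpha,-}=2\tilde x_\alpha.
\label{unbiased}
\end{equation}

{\it The measurement record.} Let $t=\varepsilon^{-2/3}$ and $\delta=t/k$, where $k$ is a large integer. The Kraus operators $\sqrt\delta\,\tilde V_{\alpha,\pm}$ and $\e^{-\i\delta\tilde H}(1-\delta\tilde S)^{1/2}$ define a measurement on $U$. Its averaged channel is $\Phi={\rm id}+\delta{\cal G}+O(\delta^2)$. Since $\Phi$ contracts the trace norm, \eqref{drift} gives, for $k$ large enough,
\begin{equation}
\|\Phi^j(\omega)-\omega\|_1\le\kappa^Ct\varepsilon\qquad(0\le j\le k).
\label{drift2}
\end{equation}
Perform the measurement $k$ times, starting from $\omega_0=\omega$, and let $\omega_j$ be the state conditioned on the first $j$ outcomes. Let $Z_{\alpha,j}=\pm1/(2\delta)$ if the $j$th outcome is $(\alpha,\pm)$, and $Z_{\alpha,j}=0$ otherwise. Define
$$
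\bar Z_\alpha=\frac1k\sum_{j=1}^kZ_{\alpha,j},\qquad\varphi(x)=\frac1k\sum_{j=1}^k\omega_{j-1}(\cE(x)),\qquad\tau=\omega_k.
$$
By \eqref{unbiased}, the mean of $Z_{\alpha,j}$ given the earlier outcomes is $\omega_{j-1}(\tilde x_\alpha)$. Also ${\mathbb E}Z_{\alpha,j}^2\le\kappa^C/\delta$. Martingale differences are orthogonal, so
\begin{equation}
{\mathbb E}\,|\bar Z_\alpha-\varphi(x_\alpha)|^2\le\kappa^C/(k\delta)=\kappa^C/t.
\label{lln}
\end{equation}
All Kraus operators commute with $b_\alpha$. Hence $\omega_j(b_\alpha)$ is a martingale, and by \eqref{unbiased}
$$
{\mathbb E}[Z_{\alpha,j}\,\tau(b_\alpha)]={\mathbb E}[Z_{\alpha,j}\,\omega_j(b_\alpha)]={\mathbb E}[\omega_{j-1}(\tilde x_\alpha b_\alpha)]=\big(\Phi^{j-1}(\omega)\big)(\tilde x_\alpha b_\alpha).
$$
Average over $j$ and use \eqref{drift2} and \eqref{lln}. The total error is at most $\kappa^C(t\varepsilon+t^{-1/2})$, which proves the claim.\qed

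\subsection{Proof of Theorem \ref{thmdeath}}

Suppose that $\rho_{AB}$ is entangled. By separation of convex sets, there is a self-adjoint $W\in\fA_{A\cup B}$ which is nonnegative on product states and satisfies $\rho(W)<0$. After adding a small multiple of the identity and rescaling, $F=(\Tr_AW)^{1/2}$ is invertible and has norm one. Let $\xi$ and $\omega$ be associated with this $F$. Then $W'=F^{-1}WF^{-1}$ is nonnegative on product states, and
\begin{equation}
\Tr_AW'=1,\qquad\omega(W')<0.
\label{witness}
\end{equation}
Expand $W'=\sum_\alpha a_\alpha b_\alpha$, where the $q^{2m}$ self-adjoint operators $a_\alpha$ form a Hilbert--Schmidt orthonormal basis of $\fA_A$, and $b_\alpha=\Tr_A(a_\alpha W')$. The map $a\mapsto\Tr_A(aW')$ is positive and unital, so $b_\alpha=b_\alpha^*$ and $\|b_\alpha\|\le1$.

For any state $\tau$, the operator $\sum_\alpha\tau(b_\alpha)a_\alpha$ is positive and has trace one. Take $X=A$ in \eqref{theta}. Lemma \ref{margin} gives
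\begin{equation}
\sum_\alpha\varphi(\Theta(a_\alpha))\,\tau(b_\alpha)\ge h/4\qquad\mbox{for all states }\varphi,\tau.
\label{positive}
\end{equation}

Next we show that $\Theta$ hardly changes the correlations in $\omega$. By \eqref{rules} and \eqref{tame}, $|w_j|_3$ and $|Y|_2$ are at most $\e^{Cm}$. Apply Lemma \ref{kms} to $w_j(-\i/2)$ and to $w_j^*(\i/2)$. Up to errors $\e^{Cm}\varepsilon$ in trace norm,
$$
w_j\omega w_j^*=w_j\xi(w_j\xi)^*\approx w_j\,\xi\,w_j^*(\i/2)\,\xi^*\approx w_jw_j^*(\i)\,\omega.
$$
Summing over $j$ and using also the adjoint relation, we get $|\omega(\Theta(x))-\omega(x)|\le\e^{Cm}\varepsilon\|x\|$ for all $x$. Furthermore, $w_j$ and $Y$ commute with $b_\alpha$ up to $\e^{Cm}\varepsilon$. Taking $x=a_\alpha b_\alpha$, we obtain
\begin{equation}
\Big|\omega(W')-\sum_\alpha\omega(\Theta(a_\alpha)b_\alpha)\Big|\le\e^{Cm}\varepsilon.
\label{same}
\end{equation}

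Finally, by \eqref{strip}, \eqref{smooth2} and $h\ge\e^{-Cm}$, there is $M\le Cm$ such that the self-adjoint operators $x_\alpha=\Theta((a_\alpha)_M)$ satisfy $\sum_\alpha\|x_\alpha-\Theta(a_\alpha)\|\le h/16$. We have $|x_\alpha|_2\le\e^{Cm}$, so Proposition \ref{monitor} applies with $\kappa=\e^{Cm}$. Together with \eqref{positive} and \eqref{same} it yields
$$
\omega(W')\ge\frac h4-\frac{2h}{16}-\e^{Cm}\varepsilon^{1/3}\ge\frac18\e^{-Cm}-\e^{Cm-\mu d/30}.
$$
Since $d\ge Km$, this is positive for large $K$, contradicting \eqref{witness}.\qed

\section{Frequency filters, proof of Theorem \ref{thmsurvival}}
\label{sectfilter}

\subsection{The wire and the detector}
\label{sectgadget}

Let ${\rm val}(j)$ be the exponent of $2$ in the integer $j$, with ${\rm val}(0)=\infty$. We turn the quadrant $T_\infty=\{0,1,\ldots\}^2$ into a tree with root $(0,0)$. The parent of $(v_1,v_2)\ne(0,0)$ is $(v_1-1,v_2)$ if ${\rm val}(v_2)\ge{\rm val}(v_1)$, and $(v_1,v_2-1)$ otherwise. Every vertex has at most two children. The {\it detector} is the square $T_k=\{0,\ldots,2^k-1\}^2$, where $k\ge4$. It has $n=4^k$ sites.

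Label the origin {\sf root}, and label the other sites of $T_k$ by arrows to their parents. The {\it wire} consists of the sites $(-j,0)$, $1\le j\le\ell$, which we index by $j$. They are labelled {\sf wire}, except for the last one, which is labelled {\sf end}. In this section all other sites are {\sf vacant}, and hence decoupled.

A {\it subtree} is a finite set that contains the parent of each of its elements other than the root. We identify it with the configuration in which exactly its qubits are in the state $|1\rangle$. Let $\cK$ be the span of the nonempty subtrees of $T_k$, and let $r$ be the subtree consisting of the root alone. With $\cH_W=({\mathbb C}^2)^{\otimes\ell}$, the space $\cH=\cH_W\otimes({\mathbb C}|\emptyset\rangle\oplus\cK)$ is invariant under \eqref{model}. Up to an additive constant, the Hamiltonian acts on it as
\begin{equation}
H_\ell=H_W+H_T+g(V+V^*),\qquad V=\sigma_1^+\otimes|r\rangle\langle\emptyset|.
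\label{gadget}
\end{equation}
Here $H_T=\hat N-\eta{\cal F}$, where $\hat N$ is the size of the subtree and ${\cal F}$ adds or removes one non-root leaf in all possible ways. The flip at $v$ is bounded in absolute value by $\hat n_{p(v)}$, so
\begin{equation}
0.8\,\hat N\le H_T\le1.2\,\hat N.
\end{equation}

In terms of the Jordan--Wigner operators $c_j^*=\sigma_j^+\prod_{i<j}(1-2\hat n_i)$ we have $H_W=\sum h_{ij}c_i^*c_j$. From now on, $h$ denotes the matrix $1-\eta{\cal A}$, where ${\cal A}$ is the adjacency matrix of a path with $\ell$ vertices. Its eigenvalues $\epsilon_j\in[0.8,1.2]$ are simple, and its normalized eigenvectors $f_j$ satisfy $\langle f_j,e_1\rangle\ne0$, where $e_1,\ldots,e_\ell$ is the standard basis. In particular $H_W\ge0$ and $H_\ell\ge-1$.

\begin{lem}
\label{heavy}
There is an absolute constant $\theta\in(0,1)$ such that for every $1\le N\le n/2$, the operator $H_T$ has unit eigenvectors $\psi_1,\ldots,\psi_N\in\cK$, with eigenvalues $E_j$, satisfying
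$$
\theta n\le E_j\le2n,\qquad\langle\psi_j,r\rangle\ge\theta^n,\qquad\prod_{i\ne j}|E_i-E_j|\ge\theta^nn^{N-1}.
$$
\end{lem}

\noindent{\bf Proof.} The number of orderings of $T_k$ in which each parent precedes its children is $n!/\prod_vt_v$, where $t_v$ counts $v$ and its descendants \cite{Kn}. Call $\max\{{\rm val}(v_1),{\rm val}(v_2)\}$ the level of $v$. The level of a parent is at least that of its child. So the descendants of a vertex of finite level $j$ cannot reach a line on which a coordinate is a multiple of $2^{j+1}$. Hence $t_v\le4^{\min\{j,k\}+1}$ for every vertex of level $j\le\infty$. For $1\le j\le k$, at most $2^{1-j}n$ vertices have level at least $j$. Thus $\prod_vt_v\le4^{3n}$, and there are at least $(n/64\e)^n$ orderings.

It takes $n-1$ steps to grow $r$ into $T_k$. So for every monic polynomial $\pi$ of degree $n-1$,
\begin{equation}
\|\pi(H_T)r\|\ge|\langle T_k|H_T^{n-1}|r\rangle|\ge\eta^{n-1}(n/64\e)^n\ge(an)^{n-1},\qquad a=1/2000.
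\label{monic}
\end{equation}

Write $r=\sum_Ew_E\psi_E$, where $w_E>0$ and the $\psi_E$ are unit eigenvectors with distinct eigenvalues $E\in[0,2n]$. There are at most $2^n$ terms. Put
$$
\theta=(a/8)^2,\qquad\Sigma=\{E:\ E\ge\theta n,\ w_E\ge\theta^n\}.
$$
Let $\pi_0$ be monic of degree $N-1$, with all roots in $[0,2n]$. Apply \eqref{monic} to $E^{n-N}\pi_0(E)$, treating separately the terms with $E<\theta n$, those with $w_E<\theta^n$, and the rest:
$$
(an)^{n-1}\le\big(\theta^{n/2}+(2\theta)^n\big)(2n)^{n-1}+(2n)^{n-N}\max_\Sigma|\pi_0|.
$$
The first term on the right is at most $\frac12(an)^{n-1}$. So $\Sigma$ is nonempty and $\max_\Sigma|\pi_0|\ge\theta^nn^{N-1}$. As $\pi_0$ is arbitrary, $\Sigma$ has at least $N$ elements.

Choose $E_1,\ldots,E_N\in\Sigma$ so as to maximize $\prod_{i<j}|E_i-E_j|$. Then for each $j$, the modulus of $\pi_0(E)=\prod_{i\ne j}(E-E_i)$ attains its maximum over $\Sigma$ at $E_j$. This gives the last inequality of the lemma.\qed

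\subsection{The Liouville operator}

On operators $Y:\cH\to\cH_W$ we define the Liouville operator
$$
\cL Y=YH_\ell-H_WY.
$$
It is self-adjoint for the Hilbert--Schmidt product. Its eigenvalues are the Bohr frequencies $\lambda-\lambda'$, with $\lambda\in{\rm spec}(H_\ell)$ and $\lambda'\in{\rm spec}(H_W)$. For a detector vector $\psi$ we regard $\langle\psi|$ as a map $\cH\to\cH_W$, and we set $y=\sigma_1^+\langle\emptyset|$. Finding the detector in $\psi$ leaves the wire in a state proportional to $MM^*$, where $M=\langle\psi|\e^{-\beta H_\ell/2}$.

\begin{prop}[Frequency filter]
\label{filter}
There are absolute constants $C_0$ and $\beta_0\ge1$ with the following property. Let $P$ be a polynomial of degree less than $N\le n/2$, and let $Q(\nu)=\prod_{j=1}^N(1-\nu/E_j)$. There is $\psi\in\cK$, independent of $\ell$ and $\beta$, with
\begin{equation}
\|\psi\|\le g^{-1}\e^{C_0n}\max_{[0,2n]}|P|,
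\label{psinorm}
\end{equation}
such that for all $\beta\ge\beta_0$ and all $Y:\cH\to\cH_W$,
\begin{equation}
\big\|(\langle\psi|-Y)\e^{-\beta H_\ell/2}\big\|_2\le2^N\e^\beta\|P(\cL)y-Q(\cL)Y\|_2+\e^{-(C_0+3)n}\big(2^\ell\|\psi\|+\|Y\|_2\big).
\label{filterbound}
\end{equation}
\end{prop}

\noindent{\bf Proof.} By \eqref{gadget}, $(\cL-E_j)\langle\psi_j|=g\langle\psi_j,r\rangle\,y$. Define
$$
\langle\psi|=\sum_{j=1}^N\frac{P(E_j)}{g\,\langle\psi_j,r\rangle\,Q'(E_j)}\,\langle\psi_j|.
$$
Lagrange's formula $P(\nu)=\sum_j\frac{P(E_j)}{Q'(E_j)}\frac{Q(\nu)}{\nu-E_j}$ gives the exact identity
$$
Q(\cL)\langle\psi|=P(\cL)y.
$$
Lemma \ref{heavy} yields $|Q'(E_j)|\ge\theta^nn^{N-1}(2n)^{-N}$, and \eqref{psinorm} follows.

Let $\Pi$ be the spectral projection of $H_\ell$ onto energies at most $\theta n/2$. Right multiplication by $\Pi$ commutes with $\cL$. On its range $\cL\le\theta n/2$, and so $Q(\cL)\ge2^{-N}$ there. Hence
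$$
\|(\langle\psi|-Y)\Pi\|_2\le2^N\|P(\cL)y-Q(\cL)Y\|_2.
$$
On the other hand, $\|(1-\Pi)\e^{-\beta H_\ell/2}\|\le\e^{-\beta\theta n/4}$. This proves \eqref{filterbound} with $\beta_0=4(C_0+3)/\theta$.\qed

\subsection{Proof of Theorem \ref{thmsurvival}}

Here $C$ denotes absolute constants. Take $\ell=N=d$, let $A$ be the last site of the wire, and let $B=T_k$. Choose $n=4^k$ to be the smallest power of four exceeding $K_1d\ln d$, where $K_1$ is a large absolute constant, and put $g=\e^{-n}$. Let $d$ be large, so that $\ln n\le2\ln d$ and $\theta n\ge2$.

We design a filter which creates a particle at the far end of the wire, so we take $Y=c_d^*\langle\emptyset|$. Let $\cL_0$ be the Liouville operator for $g=0$. With $c^*(f)=\sum_j\langle e_j,f\rangle c_j^*$ we have
$$
\cL_0\big(c^*(f)\langle\emptyset|\big)=-c^*(hf)\langle\emptyset|.
$$
The Chebyshev polynomials of the second kind satisfy $U_j({\cal A}/2)e_1=e_{j+1}$ for $j<d$. Therefore
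$$
P(\nu)=\sum_{j=0}^{d-1}\langle e_{j+1},Q(-h)e_d\rangle\ U_j\Big(\frac{1+\nu}{2\eta}\Big)
$$
obeys $P(-h)e_1=Q(-h)e_d$, which means that $P(\cL_0)y=Q(\cL_0)Y$.

The coefficients of $P$ and $Q$ are bounded by $\e^{Cd}$. Also $\|\cL\|,\|\cL_0\|\le Cn$ and $\|\cL-\cL_0\|\le g$. Consequently
$$
\|P(\cL)y-Q(\cL)Y\|_2\le g\,\e^{Cd\ln n},\qquad\max_{[0,2n]}|P|\le\e^{Cd\ln n}.
$$
Fix $K_1$ so large that $Cd\ln n\le n/4$. Let $\psi$ be given by Proposition \ref{filter}, and set $M=\langle\psi|\e^{-\beta H_d/2}$ and $M_0=\langle\emptyset|\e^{-\beta H_d/2}$. For $d\ge d_0(\beta)$ we obtain
\begin{equation}
\|M-c_d^*M_0\|_2\le\e^{-n/2},\qquad\|M_0\|_2\le2^d.
\label{MM}
\end{equation}

Let $\varrho$ be the partial trace of $\e^{-\beta H_d}$ over the sites $1,\ldots,d-1$ of the wire. Up to normalization, it is the compression of $\rho_{AB}$ by a projection in $\fA_B$. If $\rho_{AB}$ had a positive partial transpose, then
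\begin{equation}
|\langle1,\psi|\varrho|0,\emptyset\rangle|^2\le\langle0,\psi|\varrho|0,\psi\rangle\,\langle1,\emptyset|\varrho|1,\emptyset\rangle.
\label{ppt}
\end{equation}
The right side equals $\|(1-\hat n_d)M\|_2^2\,\|\hat n_dM_0\|_2^2$. Since $(1-\hat n_d)c_d^*=0$, it is at most $4^d\e^{-n}$ by \eqref{MM}.

The matrix element on the left side is $\Tr(\sigma_d^-MM_0^*)$. Duhamel's formula gives $\|M_0M_0^*-\e^{-\beta H_W}\|\le\beta\e^\beta g$. So, up to an error of at most $\e^{-n/3}$, this matrix element equals
$$
\Tr\big(\sigma_d^-c_d^*\,\e^{-\beta H_W}\big)=\Tr\Big((1-\hat n_d)\prod_{j<d}(1-2\hat n_j)\,\e^{-\beta H_W}\Big)=\det(1-Z).
$$
Here $Z$ is the compression of $\e^{-\beta h}$ to the first $d-1$ sites, and the last step is the expansion of the determinant in principal minors. As $0\le Z\le\e^{-0.8}<1/2$, we have $\det(1-Z)\ge2^{-d}$. Since $n\ge K_1d\ln d$, inequality \eqref{ppt} fails for large $d$. Finally, $|B|=n\le4K_1d\ln d$.\qed

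\section{Level shift operators, proof of Theorem \ref{thmti}}

In the translation-invariant model $g$ cannot depend on $d$. Moreover, the labels between $A$ and $B$ are traced out, so the wire attached to the detector may be broken. We deal with both difficulties by isolating Bohr frequencies that belong only to the unbroken wire.

\subsection{Level shift operators}

Let $H_\ell^\infty(g)$ be the operator \eqref{gadget} for the infinite tree $T_\infty$. A subtree of size $j$ has at most $2j$ extensions by one vertex, and one of size $j+1$ has at most $j$ non-root leaves. The Schur test gives $\|{\cal F}\phi\|\le4\|\hat N\phi\|$. Since $4\eta<1$, the operator $H_\ell^\infty(g)$ is self-adjoint with compact resolvent, and the finitely supported vectors form a core.

By the Rellich--Kato theorem \cite[Theorem VII.3.9]{Ka}, it has an orthonormal basis of eigenvectors $\Psi_i^\ell(g)$, $i\ge0$, with eigenvalues $\lambda_i^\ell(g)$, all real analytic in $g\in{\mathbb R}$. At $g=0$ the eigenvalue $0$ is simple, with eigenvector $\Omega\otimes|\emptyset\rangle$, where $\Omega$ is the empty wire. We give this branch the index $i=0$.

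\begin{lem}[Splitting]
\label{split}
Let $1\le\ell'\le\ell$ and $(\ell',i)\ne(\ell,0)$. Then $\lambda_i^{\ell'}(g)-\lambda_0^\ell(g)$ is not constant in $g$.
\end{lem}

\noindent{\bf Proof.} Consider a wire of length $\ell$. Let $H_0=H_W+H_T$, and let $P_e$ be its spectral projection for the eigenvalue $e=\lambda_i^\ell(0)$. The operator $V$ strictly raises the energy $H_0$, and $V^*$ strictly lowers it. So $P_e(V+V^*)P_e=0$, and
$$
\lambda_i^\ell(g)=e+g^2\langle\Psi,\Lambda_e\Psi\rangle+O(g^3),\qquad\Psi=\Psi_i^\ell(0),
$$
with the level shift operator
$$
\Lambda_e=-P_e(V+V^*)(1-P_e)(H_0-e)^{-1}(V+V^*)P_e.
$$
The ranges of $V$ and $V^*$ lie in orthogonal $H_0$-invariant subspaces, so there are no cross terms. The vector $V^*\Psi$ has energies below $e$, so its contribution is nonnegative.

Let $\phi=\langle\emptyset|\Psi\in\cH_W$. Then $H_W\phi=e\phi$, and the vectors $c^*(f_j)\phi$ have the distinct energies $e+\epsilon_j$. Therefore
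$$
\langle\Psi,\Lambda_e\Psi\rangle\ge-\sum_j|\langle f_j,e_1\rangle|^2\,\langle r,(H_T+\epsilon_j)^{-1}r\rangle\,\|c^*(f_j)\phi\|^2\ge-s_\ell,
$$
where $s_\ell$ is the same sum without the last factor. Equality throughout holds if and only if $\|c^*(f_j)\phi\|=1$ for every $j$. This means that $\phi$ is $\Omega$ up to a phase, that is, $i=0$.

In terms of the spectral measure $\mu_r$ of $H_T$ in the vector $r$,
$$
s_\ell=\int\langle e_1,(E+h)^{-1}e_1\rangle\,\d\mu_r(E)=\sum_{j\ge0}\eta^j\langle e_1,{\cal A}^je_1\rangle\int\frac{\d\mu_r(E)}{(1+E)^{j+1}}.
$$
The numbers $\langle e_1,{\cal A}^je_1\rangle$ count closed walks on the wire, so $s_\ell$ is strictly increasing in $\ell$. Thus the coefficient of $g^2$ in $\lambda_i^{\ell'}-\lambda_0^\ell$ is strictly positive.\qed

It follows that, for all $g$ outside a countable set,
\begin{equation}
\lambda_i^{\ell'}(g)-\lambda_0^\ell(g)\notin{\rm spec}(H_W^{\ell'})-{\rm spec}(H_W^\ell)\qquad\mbox{whenever }\ell'\le\ell,\ (\ell',i)\ne(\ell,0).
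\label{nonres}
\end{equation}
The superscript on $H_W$ indicates the length of the wire.

The closed subspace spanned by $\Omega\otimes|\emptyset\rangle$ and the vectors $c_j^*\Omega\otimes\psi$, $\psi\in\cK$, is invariant. It contains $\Psi_0^\ell(g)$ for small $g$, and hence for all $g$ by analyticity. So
\begin{equation}
y\,\Psi_0^\ell(g)=\alpha_\ell(g)\,c_1^*\Omega,
\label{overlap}
\end{equation}
where $\alpha_\ell$ is analytic and $\alpha_\ell(0)\ne0$. From now on we fix $g\in(0,1/4]$ such that \eqref{nonres} holds and no $\alpha_\ell(g)$ vanishes. This excludes only countably many values.

\subsection{Proof of Theorem \ref{thmti}}

Let $\ell=d+1$ and $\zeta=(\sigma_1^++\sigma_\ell^+)\Omega/\sqrt2$. In the state $\zeta$, the two ends of the wire form the desired Bell pair. Fix a small $\delta'>0$.

\medskip
{\it Choice of the polynomial.} Let $\cL^\infty$ be the direct sum, over $1\le\ell'\le\ell$, of the Liouville operators of the $H_{\ell'}^\infty$. Consider the vector
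$$
{\bf y}=\bigoplus_{\ell'\le\ell}y\,\e^{-\beta H_{\ell'}^\infty/2}.
$$
By \eqref{nonres}, the Bohr frequency $\lambda_0^\ell-\epsilon_j$ occurs only in the summand $\ell'=\ell$, and only for transitions from $\Psi_0^\ell$. By \eqref{overlap}, the component of ${\bf y}$ at this frequency is a nonzero multiple of $|c^*(f_j)\Omega\rangle\langle\Psi_0^\ell|$. Since $\zeta$ is a one-particle vector, $|\zeta\rangle\langle\Psi_0^\ell|$ is a linear combination of these components.

The spectral measure of $\cL^\infty$ in ${\bf y}$ has support bounded below. It integrates $\e^{\beta\nu}$, because $\e^{\beta\cL^\infty/2}{\bf y}=\bigoplus\e^{-\beta H_W/2}y$ has finite rank. Hence polynomials are dense in the $L^2$ space of this measure. So there is a polynomial $P$ such that
\begin{equation}
\big\|P(\cL^\infty){\bf y}-|\zeta\rangle\langle\Psi_0^\ell|\big\|_2<\delta'.
\label{target}
\end{equation}

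\medskip
{\it Choice of the detector.} Let $N=1+\deg P$, and let $\psi$ be given by Proposition \ref{filter} for the detector $T_k$. We let $k\to\infty$ with $P$ fixed.

Fix $\ell'\le\ell$. The operators $\cL^jy$ involve only subtrees of size at most $j$, so for $j\le2N$ they do not depend on $k$ once $k$ is large. Take $Y=P(\cL)y$ in \eqref{filterbound}. The coefficients of $Q-1$ tend to zero, since $E_j\ge\theta n$. So the first term on the right of \eqref{filterbound} tends to zero. The second one does too, by \eqref{psinorm}.

Extend the Hamiltonians $H_{\ell'}$ by zero to the space of the infinite tree. They are uniformly bounded below and converge to $H_{\ell'}^\infty$ on a core, so their semigroups converge strongly. As $Y$ has finite rank, $Y\e^{-\beta H_{\ell'}/2}$ converges to $Y\e^{-\beta H_{\ell'}^\infty/2}$ in Hilbert--Schmidt norm. By \eqref{target} we can thus fix $k$ such that the operators $M_{\ell'}=\langle\psi|\e^{-\beta H_{\ell'}/2}$ satisfy
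\begin{equation}
\big\|M_\ell-|\zeta\rangle\langle\Psi_0^\ell|\big\|_2<\delta',\qquad\|M_{\ell'}\|_2<\delta'\quad(\ell'<\ell).
\label{herald}
\end{equation}
In particular $\psi\ne0$.

\medskip
{\it Summation over the labels.} Let $A=\{(-\ell,0)\}$ and $B=\{-1,\ldots,2^k\}^2$. Let $P_A$ project the label at $A$ onto {\sf end}. Let $P_B$ project the qubits of $T_k$ onto $\psi$, and fix the labels in $B$ as follows: those of Section \ref{sectgadget} on $T_k$, {\sf wire} at $(-1,0)$, and {\sf vacant} elsewhere.

The labels commute with $H$. Consider any configuration of labels compatible with $P_A$ and $P_B$. The detector is then coupled to a straight wire, of length $\ell'\le\ell$ because of the label at $A$. No term of \eqref{model} couples this wire or the detector to any other qubit. So the Hamiltonian is $H_{\ell'}+H_{\rm rest}$ on the relevant invariant subspace, where $H_{\rm rest}$ acts on the remaining qubits and includes all the label energies.

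Let $z_{\ell'}$ be the sum of $\Tr\,\e^{-\beta H_{\rm rest}}$ over the compatible configurations with wire length $\ell'$. Relabelling the sites $2,\ldots,\ell-1$ as {\sf wire} is an at most $8^\ell$-to-one map into the configurations with length $\ell$. It removes at most $\ell$ qubits from the rest, and it changes $H_{\rm rest}$ by at most $C\ell$ in norm. Hence
\begin{equation}
z_{\ell'}\le16^\ell\e^{C\beta\ell}z_\ell,
\label{weights}
\end{equation}
uniformly in $k$ and $\Gamma$.

After the projections, the state of the qubits $1$ and $\ell$ is proportional to
$$
z_\ell\,\Tr_{2,\ldots,\ell-1}(M_\ell M_\ell^*)+\varrho',\qquad\mbox{where}\quad\varrho'\ge0,\quad\Tr\,\varrho'=\sum_{\ell'<\ell}z_{\ell'}\|M_{\ell'}\|_2^2.
$$
The constant in \eqref{weights} depends only on $d$ and $\beta$. By \eqref{herald}, the normalized state is therefore within $\delta$ of the Bell state, provided that $\delta'$ was chosen small enough in terms of $\delta$, $d$ and $\beta$.\qed

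\end{document}
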